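\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\cc}{\mathrm{c.c.}}
\begin{document}

\title{\bf Nanopteron solutions of the generalized Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} The Korteweg-de Vries equation has exact nanopterons, in which a soliton passes elastically through a small cnoidal wave. We determine what is left of this picture for a general nonlinearity $f$. Every solitary wave, of any size, is shown to be the core of an infinite-dimensional family of exact time-periodic nanopterons. Their tails obey a sharp lower bound on the deviation from a cnoidal wave, with a coefficient $\Gamma$ given by one integral. For analytic $f$ and any one spectrally stable solitary wave, $\Gamma$ vanishes identically in the frequency if and only if $f$ is a polynomial of degree at most three. Otherwise, and for all powers $u^p$ with $p\ge4$, a small tail cannot approach a cnoidal wave of the same period at either end, except possibly for a discrete set of frequencies.

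\section{Introduction}

The generalized Korteweg-de Vries (gKdV) equation
\begin{equation}
u_t+(u_{xx}+f(u))_x=0,\qquad f\in C^\infty(\mathbb R),\quad f(0)=f'(0)=0, \label{gkdv}
\end{equation}
models long waves in fluids and plasmas. It is integrable when $f$ is a polynomial of degree at most three, which gives the KdV, modified KdV and Gardner equations. Solitary waves $Q(x-ct)$ exist far more generally.

A nanopteron is a solitary core with small oscillating tails that extend to infinity \cite{Boyd}. Wang, Tang, Lou, Gao and Jia \cite{Wang} obtained one for the KdV equation from an explicit soliton-cnoidal wave. They found that the interaction is elastic and shifts the tail by half a wavelength. Solitons on a cnoidal background go back to Kuznetsov and Mikhailov \cite{KM}. The multisoliton versions, the velocities and the general phase shifts are now known \cite{GS,HMP,BJT}. All these results rest on integrability.

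Without integrability, such waves have been observed in a two-fluid experiment \cite{Mao} and computed for the BBM and conduit equations \cite{CMH}. Existence proofs are available for steady nanopterons of the fifth-order KdV equation \cite{HS,Faver} and for small breathers with tails in wave equations \cite{GrS,Lu}. The closest results on elasticity for eq. \eqref{gkdv} concern two solitons. Martel and Merle \cite{MMcol} proved inelasticity for $f=u^4$ when one soliton is much smaller than the other. Mu\~noz \cite{Munoz} singled out the integrable nonlinearities in this regime, assuming in addition that both solitons are small.

In this paper we treat the soliton-cnoidal problem with no smallness assumption on the soliton and no closeness to an integrable equation. Section 2 constructs nanopterons around every solitary wave. Section 3 gives a sharp lower bound on the deviation of their tails from a cnoidal wave. Section 4 shows that the coefficient in this bound detects integrability from a single stable solitary wave. By a cnoidal wave we mean any periodic traveling wave of eq. \eqref{gkdv}.

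Several ideas come from earlier work. We treat $x$ as the evolution variable and control the tails by a conserved quantity, as in \cite{GrS,Lu}. The obstruction is a second harmonic generated in the core, a mechanism studied perturbatively for kinks in \cite{FLR}. Poles of analytically continued obstructions were used for perturbations of the sine-Gordon breather \cite{Denzler,BMW}. The principle that extra conservation laws force resonant amplitudes to vanish is due to Zakharov and Schulman \cite{ZS}.

\section{Nanopteron solutions of the gKdV equation}

Fix $c>0$ and a nonzero, even, decaying solution of $Q''-cQ+f(Q)=0$. Put
\[
\nu=\sqrt c,\quad q=f'(Q),\quad \cL=-\partial_x^2+c-q,\quad F(u)=\int_0^uf,\quad f_j=\frac{f^{(j)}(0)}{j!}.
\]
Then $|Q|\asymp e^{-\nu|x|}$ and $Q''(0)\ne0$. In the frame of the solitary wave, eq. \eqref{gkdv} reads
\begin{equation}
u_t+(u_{xx}-cu+f(u))_x=0. \label{mov}
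\end{equation}
We look for real solutions $u=\sum_nu_n(x)e^{in\omega t}$ with $\omega>0$, and write $\langle\cdot\rangle$ for the time average. The mean flux $b=\langle u_{xx}-cu+f(u)\rangle$ does not depend on $x$. We take $b=0$ until Corollary \ref{cor}.

We call $\lambda$ an \emph{eigenvalue} if
\begin{equation}
(\cL V)'=\lambda V \label{eig}
\end{equation}
has a nonzero solution that decays exponentially at both ends. The wave $Q$ is \emph{spectrally stable} if no eigenvalue has positive real part. A frequency $\omega$ is \emph{admissible} if no $in\omega$ with $n\ge1$ is an eigenvalue.

For $\re\lambda\ge0$, exactly one root $\mu$ of $\mu^3-c\mu+\lambda=0$ has negative real part. If $\varphi$ solves eq. \eqref{eig} with $\varphi\sim e^{\mu x}$ at $+\infty$, the Evans function is
\[
D(\lambda)=\lim_{x\to-\infty}e^{-\mu x}\varphi(x).
\]
We use the following facts from \cite{PW}, which need only the exponential decay of $q$ and $q'$. The function $D$ is analytic near $\{\re\lambda\ge0\}$, tends to $1$ at infinity in this half-plane, and vanishes at the eigenvalues there. Its zeros with $\re\lambda>0$ are eigenvalues. In particular, inadmissible frequencies have no accumulation point in $(0,\infty)$.

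Often there are none. Suppose that the first nonzero $f_j$ is positive, $Q>0$ and $Qf(Q)>2F(Q)$, as for $f=u^p$. Then every uniformly exponentially localized solution of $v_t=(\cL v)_x$ is a multiple of $Q'$ \cite[Claim 2.2 and Proposition 1]{MMas}, so every $\omega$ is admissible. From now on $\omega$ is admissible.

\subsection*{Spatial variables}

Let $k_n$ be the real root of $\xi^3+c\xi=n\omega$. The three roots and their weights are
\[
\xi_n^0=k_n,\qquad \xi_n^\pm=-\frac{k_n}2\pm i\sqrt{c+\tfrac34k_n^2},\qquad \rho_n^j=\frac{\xi_n^j}{c+3(\xi_n^j)^2}.
\]
Note that $|\rho_n^j|\le C(1+|n|)^{-1/3}$. On functions of $t$ we use the norm
\[
\|v\|^2=\sum_nd_ne_n|v_n|^2,\qquad d_n=c+3k_n^2,\quad e_n=c+k_n^2.
\]
It defines the periodic Sobolev space $X=H^{2/3}$. This space is an algebra, and composition with a smooth function is a smooth map on it. Fix $\eta=\nu/24$, and let $Y$ be the space of real $v\in C(\mathbb R;X)$ with
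\[
\|v\|_Y=\sup_xe^{-\eta|x|}\|v(x)\|<\infty .
\]

Suppose that $v,g\in Y$ satisfy, in distributions,
\begin{equation}
v_t+(v_{xx}-cv+g)_x=0,\qquad v_0''-cv_0+g_0=0. \label{lin}
\end{equation}
Define $y_n^j$, $j\in\{0,+,-\}$, by
\[
v_n=\sum_jy_n^j,\qquad v_n'=\sum_ji\xi_n^jy_n^j,\qquad v_n''+g_n=-\sum_j(\xi_n^j)^2y_n^j,
\]
and write $w=y^0$. The sums $\sum\rho^j$, $\sum\xi^j\rho^j$ and $\sum(\xi^j)^2\rho^j$ equal $0$, $1$ and $0$. Hence eq. \eqref{lin} is equivalent to
\begin{equation}
(y_n^j)'=i\xi_n^jy_n^j+i\rho_n^jg_n,\qquad w_0=0. \label{diag}
\end{equation}
The growth restriction forces
\begin{equation}
y_n^\pm(x)=i\rho_n^\pm\int_{\mp\infty}^xe^{i\xi_n^\pm(x-s)}g_n(s)\,ds,\qquad
\|y^\pm(x)\|\le C\int e^{-\nu|x-s|}\|g(s)\|\,ds. \label{hyp}
\end{equation}
On the harmonics $|n|>M$, the constant improves to $CM^{-1/3}$.

Now consider
\begin{align*}
J_1&=\sum_nd_n|w_n|^2+2\re\sum_n\big(c+3(\xi_n^+)^2\big)y_n^+\overline{y_n^-}+2\langle F(v)\rangle,\\
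J_2&=\|w\|^2+2\re\sum_n\big(c+3(\xi_n^+)^2\big)\big(c+(\xi_n^+)^2\big)y_n^+\overline{y_n^-}.
\end{align*}
Eq. \eqref{diag} gives $(y_n^j\overline{y_n^{-j}})'=i\rho_n^j(g_n\overline{y_n^{-j}}-y_n^j\overline{g_n})$. Summing, we find
\[
J_1'=2\langle(f(v)-g)v_x\rangle,\qquad J_2'=-2\langle gv_t\rangle .
\]
All series converge locally uniformly in $x$, and the last pairing makes sense because $X\subset H^{1/2}$. Thus $J_1$ is constant if $g=f(v)$. Moreover, $J_2$ is constant whenever $g(x,t)=G(x,v(x,t))$ with $G(x,\cdot)$ smooth, since $gv_t$ is then a time derivative. In that case the constancy of $J_2$ and eq. \eqref{hyp} give
\begin{equation}
\sup_x\|v(x)\|\le C\Big(\|v(0)\|+\sup_x\|g(x)\|\Big). \label{apriori}
\end{equation}

\subsection*{Linear waves}

With $g=qv+h$, the harmonic $n\neq0$ of eq. \eqref{lin} is
\begin{equation}
in\omega U-(\cL U)'+h_n'=0. \label{ode}
\end{equation}
If $U$ solves eq. \eqref{ode} and $V$ solves the homogeneous equation, differentiation gives
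\begin{equation}
\Phi'=in\omega h_n\overline V,\qquad
\Phi=(\cL U-h_n)\overline{\cL V}+in\omega\big(U\overline{V'}-U'\overline V\big). \label{flux}
\end{equation}
By Levinson's theorem \cite[Chapter 3]{CL}, the homogeneous equation has on each half-line a basis asymptotic to the three exponentials $e^{i\xi_n^jx}$. The solutions bounded on $\mathbb R_\pm$ therefore form planes $E_\pm$ in a three-dimensional space.

Let $V\in E_+\cap E_-$, with $V=\alpha_\pm e^{ik_nx}+o(1)$ at $\pm\infty$. Taking $U=V$ in eq. \eqref{flux} gives $\Phi=d_ne_n|\alpha_+|^2=d_ne_n|\alpha_-|^2$. By admissibility, $\alpha_+=0$ implies $V=0$. So $E_+\cap E_-$ is a line, and $E_++E_-$ is the whole solution space. The line is invariant under $V(x)\mapsto\overline{V(-x)}$, so it contains a function $V_n$, unique up to sign, with
\begin{equation}
V_n(-x)=\overline{V_n(x)},\qquad V_n(x)=e^{i(k_nx\mp\theta_n/2)}+O(e^{-\nu|x|/2})\quad(x\to\pm\infty). \label{Vn}
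\end{equation}

For the forced equation, variation of constants gives a solution of size $O(e^{\eta|x|})$ on each half-line. The mismatch at $x=0$ can be removed by elements of $E_+$ and $E_-$. Thus eq. \eqref{ode} has a solution, linear in $h_n$, with
\begin{equation}
\sup_xe^{-\eta|x|}|U|\le C_n\sup_xe^{-\eta|x|}|h_n|. \label{odebound}
\end{equation}
Any other solution of size $O(e^{\eta|x|})$ differs from it by a multiple of $V_n$.

For $n=0$ the equation is $\cL U=h_0$. We solve it on each half-line and add a multiple of $Q'$ to get $U'(0)=0$. This determines $U$ on that half-line, and the bound \eqref{odebound} holds, also with $\eta=0$. If $h_0$ is even, the two halves form an even solution.

Call $v$ \emph{reversible} if $v(-x,-t)=v(x,t)$. On the harmonics $|n|>M$, solving eq. \eqref{diag} with $w(0)=0$ defines a map $g\mapsto v$ of norm at most $CM^{-1/3}$ in $Y$. For large fixed $M$, a Neumann series then solves eq. \eqref{lin} with $g=qv+h$ on these harmonics. We add the finitely many remaining harmonics and take the reversible part. The result is a bounded operator $\cR$ on the reversible subspace of $Y$, acting on each harmonic separately, such that $v=\cR h$ solves eq. \eqref{lin} with $g=qv+h$.

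\subsection*{The nonlinear problem}

Take any nonzero finite sum
\begin{equation}
v^0=\sum_{n\ge1}\alpha_n\big(V_ne^{in\omega t}+\cc\big),\qquad \alpha_n\in\mathbb R,\qquad a=\sup_x\|v^0(x)\|. \label{v0}
\end{equation}
Put $\cN(v)=f(Q+v)-f(Q)-qv$ and $\cN_\delta(v)=\chi(\|v(x)\|/\delta)\cN(v)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. At each $x$, the map $\cN_\delta$ is bounded by $C\delta^2$ and has Lipschitz constant $C\delta$. For small $\delta$, the contraction principle gives a reversible solution of
\[
v=v^0+\cR\cN_\delta(v),\qquad \|v-v^0\|_Y\le C\delta^2 .
\]

The function $g=qv+\cN_\delta(v)$ satisfies $\sup\|g\|\le C(a+\delta^2)$, because $q$ decays faster than $v$ can grow. The cutoff does not depend on $t$, so $J_2$ is still conserved. Eq. \eqref{apriori} therefore gives $\sup\|v\|\le C_1(a+\delta^2)$. With $\delta=2C_1a$ and $a$ small, this is at most $\delta$. The cutoff is then inactive, and $u=Q+v$ solves eq. \eqref{mov}.

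Applied to $v^0$, eq. \eqref{apriori} gives $a\le C\|v^0\|_Y$, so $\sup\|v\|\ge a/C$. Also, $v$ determines $v^0=v-\cR\cN(v)$. Finally, $w(0)$ is a trigonometric polynomial, each $\rho^j$ gains a third of a time derivative, and the propagators of $y^\pm$ are smoothing. Thus eq. \eqref{diag} on bounded intervals improves $v\in C(\mathbb R;H^s)$ to $v\in C(\mathbb R;H^{s+1/3})$ for each $s\geq2/3$. Smoothness in $x$ follows from the equation. We have proved the following.

\begin{theorem}\label{exist}
Let $Q$ be any solitary wave of eq. \eqref{gkdv} and let $\omega$ be admissible. There are $a_0,C>0$ such that, for each sum \eqref{v0} with $a<a_0$, eq. \eqref{mov} has a smooth reversible solution $u$ of period $2\pi/\omega$, with $b=0$ and
\[
a/C\le\sup_x\|u(x)-Q(x)\|\le Ca,\qquad \|u-Q-v^0\|_Y\le Ca^2 .
\]
Different sums give different solutions.
\end{theorem}

To leading order, the core shifts the $n$th harmonic by $\theta_n/2\pi$ wavelengths. For the KdV equation, $V_n$ is proportional to $\partial_x[e^{ik_nx}(ik_n-\nu\tanh(\nu x/2))^2]$, which recovers the known value $\theta_n=4\arctan(k_n/\nu)$. The half wavelength of \cite{Wang} is the case $k_1=\nu$.

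\section{Behavior of the tails}

We now compare the tails of an arbitrary small nanopteron with a cnoidal wave. First we compute the second harmonic generated by $V_1$.

Let $W$ solve eq. \eqref{ode} with $n=2$, $h_2=\frac12f''(Q)V_1^2$ and $W=O(e^{\eta|x|})$. Put $\beta=f_2/(3k_1^2)$. Then $W-\beta V_1^2$ solves the same equation with an exponentially decaying source, so
\begin{equation}
W=\beta V_1^2+\gamma_\pm V_2+O(e^{-\nu|x|/2})\qquad(x\to\pm\infty). \label{W}
\end{equation}
Take $U=W$ and $V=V_2$ in eq. \eqref{flux}. Since $k_2\ne2k_1$, the mean value of $\Phi$ at $\pm\infty$ is $d_2e_2\gamma_\pm$. Therefore $\gamma_+-\gamma_-=2i\Gamma$, where
\begin{equation}
\Gamma(\omega)=\frac{k_2}{4(c+3k_2^2)}\lim_{s\downarrow0}\int_{\mathbb R}e^{-s|x|}f''(Q)V_1^2\,\overline{V_2}\,dx. \label{Gamma}
\end{equation}
This number is real by eq. \eqref{Vn}. We choose $W$ with $W(-x)=\overline{W(x)}$ and subtract a real multiple of $V_2$, so that $\gamma_\pm=\pm i\Gamma$.

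The deviation from a cnoidal wave will be measured by
\[
\Delta(x)^2=|u_2-\beta u_1^2|^2+\sum_{n\ge3}\frac{\sigma_n}{\sigma_2}|u_n|^2,\qquad \sigma_n=d_n(k_n^2-k_1^2).
\]
Here $\sigma_n\asymp d_ne_n$ for $n\ge2$. We check below that $\Delta$ is of third order on small cnoidal waves.

Let $u\in C(\mathbb R;X)$ be any solution of eq. \eqref{mov}, not necessarily reversible, with
\begin{equation}
b=0,\qquad u_0'(0)=0,\qquad 0<\varepsilon:=\sup_x\|u(x)-Q(x)\|<\varepsilon_0, \label{class}
\end{equation}
where $\varepsilon_0$ is small. Put $v=u-Q$ and $L=(6/\nu)\log(1/\varepsilon)$, so that $e^{-\nu L/2}=\varepsilon^3$ and $e^{\eta L}=\varepsilon^{-1/4}$. We use the variables $w,y^\pm$ of $u$, with $g=f(u)$. Both $J_1$ and $J_2$ are constant. Since $\|f(u)\|\le C(\varepsilon^2+e^{-2\nu|x|})$, eq. \eqref{hyp} gives
\begin{equation}
y^\pm=O(\varepsilon^2),\qquad \|w\|^2=J_2+O(\varepsilon^4)\qquad(|x|\ge L/2). \label{tail}
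\end{equation}

\subsection*{The core}

Since $\cN(v)=O(\varepsilon^2)$, eq. \eqref{odebound} gives $v_0=O(\varepsilon^2)$ and, for each fixed $n\ne0$,
\begin{equation}
v_n=\alpha_nV_n+O(\varepsilon^2e^{\eta|x|}),\qquad \alpha_n\in\mathbb C,\qquad |\alpha_n|\le C(|v_n(L)|+\varepsilon^{7/4}). \label{low}
\end{equation}
Let $\Pi_m$ be the projection on the harmonics $|n|\ge m$, and let $S=\sup_{|x|\le L}\|\Pi_Mv\|$. The function $\Pi_Mg=q\Pi_Mv+\Pi_M\cN(v)$ has supremum at most $C(S+\varepsilon^2)$ on $\mathbb R$. The integral of its norm over $[-L,L]$ is at most $C(S+L\varepsilon^2)$. Integrating the equation for $w$ from $x=L$ and using eq. \eqref{hyp}, we get
\[
S\le\|\Pi_Mv(L)\|+CM^{-1/3}(S+L\varepsilon^2).
\]
Fix $M$ large and use eq. \eqref{low} for the other harmonics. This yields
\begin{equation}
\sup_{|x|\le L}\|\Pi_mv\|\le C\big(\|\Pi_mv(L)\|+\varepsilon^{7/4}\big),\qquad m=1,2. \label{core}
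\end{equation}
With $m=1$ and eq. \eqref{tail}, it follows that $\varepsilon\le C(\|w(L)\|+\varepsilon^{7/4})$. Hence
\begin{equation}
\|\Pi_1u(x)\|\ge\varepsilon/C\qquad(|x|\ge L), \label{nondecay}
\end{equation}
so the tails never die out.

\subsection*{The far field}

Fix $K\geq1$ such that $|\Gamma||u_1|^2\le K\varepsilon^2$. Either $\Delta>K\varepsilon^2$ on all of $|x|\ge L$, or
\begin{equation}
\Delta(x_*)\le K\varepsilon^2\quad\text{for some }|x_*|\ge L. \label{alt}
\end{equation}
We examine the second case. Write $w=Ae^{i\omega t}+\cc+z$ with $z=\Pi_2w$. The first harmonic of $w$ cancels from the quadratic part of the constant $\Lambda=J_2-e_1J_1$. For $|x|\ge L/2$ we have $\langle F(u)\rangle=\frac13f_2\langle w^3\rangle+O(\varepsilon^4)$, and so
\begin{equation}
\Lambda=2\sum_{n\ge2}\sigma_n|w_n|^2-4e_1f_2\re(\overline A^2w_2)+O(\varepsilon\|z\|^2+\varepsilon^4). \label{Lam}
\end{equation}
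At $x_*$ this gives $\Lambda=O(\varepsilon^4)$. Consequently $z=O(\varepsilon^2)$ on both half-lines $|x|\ge L/2$.

Now let $|x|\ge L$ and $|s-x|\le L/2$. From $A'=ik_1A+O(\varepsilon^2)$ we obtain
\[
g(s)=f_2\big(A(x)e^{ik_1(s-x)+i\omega t}+\cc\big)^2+O\big(\varepsilon^3(1+|s-x|)\big).
\]
We insert this in eq. \eqref{hyp}, where the other values of $s$ contribute $O(\varepsilon^3)$. Up to $O(\varepsilon^3)$, each of $y^\pm(x)$ is then a fixed linear combination of $|A|^2$, $A^2e^{2i\omega t}$ and $\overline A^2e^{-2i\omega t}$. In particular,
\[
y_2^\pm=\frac{\rho_2^\pm f_2A^2}{2k_1-\xi_2^\pm}+O(\varepsilon^3).
\]
Partial fractions and the relation $(2k_1-k_2)e_1=k_2(k_2^2-k_1^2)$ give
\[
\sum_j\frac{\rho_2^j}{2k_1-\xi_2^j}=\frac1{3k_1^2},\qquad \frac{\rho_2^0}{2k_1-k_2}=\frac{e_1}{\sigma_2}.
\]
It follows that
\[
u_2-\beta u_1^2=w_2-\frac{e_1f_2}{\sigma_2}A^2+O(\varepsilon^3),\qquad \Pi_3u=\Pi_3w+O(\varepsilon^3).
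\]
By the same expansions, the remainder in eq. \eqref{Lam} is a fixed multiple of $|A|^4$ up to $O(\varepsilon^5)$. Completing the square gives
\[
\Lambda=2\sigma_2\Delta^2+C_*|A|^4+O(\varepsilon^5),\qquad J_2=2d_1e_1|A|^2+O(\varepsilon^4),
\]
with the same constant $C_*$ in both tails. Thus, for $|x|,|x'|\ge L$,
\begin{equation}
\Delta(x)=\Delta(x')+O(\varepsilon^{5/2}),\qquad |u_1(x)|^2=|u_1(x')|^2+O(\varepsilon^3). \label{const}
\end{equation}

It remains to cross the core. By eq. \eqref{core}, $\Pi_2v=O(\varepsilon^{7/4})$ on $\mathbb R$. The second harmonic of $\cN(v)$ is therefore $\frac12f''(Q)\alpha_1^2V_1^2+O(\varepsilon^{11/4}e^{\eta|x|})$. By eq. \eqref{odebound}, there is a constant $\alpha'$ with $v_2=\alpha_1^2W+\alpha'V_2+O(\varepsilon^{11/4}e^{\eta|x|})$. At $x=\pm L$, eq. \eqref{W} gives
\[
u_2-\beta u_1^2=(\alpha'\pm i\Gamma\alpha_1^2)V_2+O(\varepsilon^{5/2}),\qquad |u_1|^2=|\alpha_1|^2+O(\varepsilon^{11/4}).
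\]
Hence $\Delta(L)+\Delta(-L)\ge2|\Gamma||\alpha_1|^2-C\varepsilon^{5/2}$. By eq. \eqref{const}, $\Delta\ge|\Gamma||u_1|^2-C\varepsilon^{5/2}$ throughout both tails. Also $|u_1|\ge\varepsilon/C$ there, by eq. \eqref{nondecay}.

This bound is attained. In Theorem \ref{exist}, take $\alpha_1=\alpha$, $\alpha_2=s\alpha^2$ and no other terms. Then
\[
\cN(v)=\tfrac12\alpha^2f''(Q)(V_1e^{i\omega t}+\cc)^2+O(\alpha^3)\quad\text{in }Y.
\]
For a suitable fixed real $s$ we get $v_1=\alpha V_1$, $v_2=\alpha^2W$ and $\Pi_3v=0$, each up to $O(\alpha^3e^{\eta|x|})$. So $\Delta(L)=|\Gamma|\alpha^2+O(\varepsilon^{11/4})$, and eq. \eqref{const} applies after increasing $K$. Combining the two cases, we arrive at the following result.

\begin{theorem}\label{bound}
Let $\omega$ be admissible. There are $\varepsilon_0,C>0$ such that every solution satisfying \eqref{class} obeys, for all $|x|\ge L$,
\[
\|u(x)-\langle u(x)\rangle\|\ge\varepsilon/C,\qquad
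\Delta(x)\ge\big(|\Gamma(\omega)|-C\varepsilon^{1/2}\big)|u_1(x)|^2 .
\]
If $\Gamma(\omega)\ne0$, then $\Delta(x)\ge\varepsilon^2/C$ there. The constant $|\Gamma|$ is sharp: there are solutions with arbitrarily small $\varepsilon$ for which $\Delta=(|\Gamma|+O(\varepsilon^{1/2}))|u_1|^2$ on all of $|x|\ge L$.
\end{theorem}

\subsection*{Comparison with a cnoidal wave}

Let $U(\kappa x+\omega t)$ solve eq. \eqref{mov}, where $U$ has least period $2\pi$. Suppose that $u(x_j,t)\to U(\omega t)$ in $X$ along some sequence $|x_j|\to\infty$. Then $U=O(\varepsilon)$, $\langle U\rangle=O(\varepsilon^2)$, $\kappa\ne0$, and
\[
\kappa^2U''+(\omega/\kappa-c)U+f(U)=\text{const}.
\]
The derivative $U'$ has exactly two zeros per period. By Sturm comparison, $\omega/\kappa-c+f'(U)$ takes the value $\kappa^2$, and so $\kappa=k_1+O(\varepsilon)$. For $n\ge2$ the equation becomes
\[
(n^2-1)k_1^2(1+O(\varepsilon))U_n=(f(U))_n .
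\]
This gives first $\Pi_2U=O(\varepsilon^2)$, and then $U_2=\beta U_1^2+O(\varepsilon^3)$ and $\Pi_3U=O(\varepsilon^3)$. Thus $\lim\Delta(x_j)=O(\varepsilon^3)$, which contradicts Theorem \ref{bound} when $\Gamma\ne0$.

Adjusting the parameters does not remove the contradiction. The lower bounds used only finitely many derivatives of $f$, the decay of $Q$, and the transversality of $E_+$ and $E_-$ for finitely many $n$. These persist under small changes of $(f,c,\omega)$. The solitary wave itself persists because $Q(0)$ is a simple zero of $cs^2-2F(s)$. So the constants are locally uniform, and $\Gamma$ is continuous.

The normalizations in \eqref{class} can then be dropped. If $u$ is uniformly close to $Q$, the averaged equation shows that $b$ is small and that $u_0-Q$ is small in $C^2$. Let $\bar u$ be the small root of $f(\bar u)-c\bar u=b$. The function $u-\bar u$ has zero mean flux for the speed $c-f'(\bar u)$ and the nonlinearity $f(\bar u+s)-f(\bar u)-f'(\bar u)s$. A small translation gives $u_0'(0)=0$.

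\begin{corollary}\label{cor}
Let $\omega$ be admissible and $\Gamma(\omega)\ne0$. Let $u$ be a time-dependent periodic solution of eq. \eqref{mov} whose speed and frequency are sufficiently close to $c$ and $\omega$, and for which $\sup_x\|u-Q\|$ is sufficiently small. Then there is no sequence $|x_j|\to\infty$ along which $u(x_j,\cdot)$ converges in $X$ to a constant, or to the time profile of a cnoidal wave having that frequency as its fundamental frequency.
\end{corollary}

\section{Elastic interaction and integrability}

We now decide when $\Gamma$ vanishes. In this section $f$ is real analytic. Rescaling $x$ and $t$, we take $c=1$.

\subsection*{Cubic nonlinearities}

If $f=f_2u^2+f_3u^3$, the flow \eqref{mov} commutes with the fifth-order flow of its hierarchy \cite{MGK},
\[
\mathcal S[u]=\partial_x\Big(u_{xxxx}+\tfrac53f'(u)u_{xx}+\tfrac56f''(u)u_x^2+\tfrac56\int_0^uf'(s)^2ds\Big).
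\]
Hence $\mathcal S[Q]$ is a decaying solution of $(\cL V)'=0$. It is a multiple of $Q'$, and its tail shows that it equals $Q'$.

The complex function $u=Q+aV_1e^{i\omega t}+a^2We^{2i\omega t}$ solves eq. \eqref{mov} modulo $a^3$. Therefore
\[
Z=\mathcal S[u]-u_x-(k_1^2-1)u_t
\]
solves the equation linearized at $u$, modulo $a^3$, and has no term of order $a^0$. The linear part of $Z$ multiplies $e^{i(k_nx+n\omega t)}$ by $in\omega(k_n^2-k_1^2)$. The coefficient of $a$ in $Z$ is thus a bounded homogeneous solution that tends to zero at infinity, so it vanishes.

The coefficient of $a^2$ is then a constant multiple of $V_2e^{2i\omega t}$. Comparing the terms in $e^{ik_2x}$ at the two ends, we see that this constant equals both $2i\omega(k_2^2-k_1^2)\gamma_+$ and $2i\omega(k_2^2-k_1^2)\gamma_-$. So $\Gamma(\omega)=0$.

\subsection*{Continuation in the frequency}

For general $f$ the functions $V_n$ are not explicit. We continue the integral \eqref{Gamma} to complex frequencies and find a pole that is governed by the Taylor coefficients of $f$.

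Integrating $Q'=-Q\sqrt{1-2F(Q)/Q^2}$ shows that, for large $x$, there are convergent expansions
\[
Q=\sum_{j\ge1}b_je^{-jx},\quad b_1\ne0,\qquad q=\sum_{j\ge1}q_je^{-jx}.
\]
Put $P(\mu)=\mu^3-\mu$. For $\lambda=-P(\mu)$, eq. \eqref{eig} has the Frobenius solution $\varphi(x;\mu)=e^{\mu x}\sum_{j\ge0}r_j(\mu)e^{-jx}$, where $r_0=1$ and
\begin{equation}
\big[P(\mu-j)-P(\mu)\big]r_j=-(\mu-j)\sum_{l=1}^jq_lr_{j-l}. \label{rec}
\end{equation}
The bracket grows like $j^3$. Hence the series converges geometrically for $x\ge x_0$, with $x_0$ independent of $\mu$, and it is meromorphic in $\mu$. Poles occur only where $P(\mu-j)=P(\mu)$ for some $j\ge1$. We extend $\varphi$ to all $x$ by the differential equation. Since $q$ is even, $\psi(x;\mu)=\varphi(-x;-\mu)$ solves the same equation, with $\psi\sim e^{\mu x}$ at $-\infty$.

Let $\mu_1,\mu_2,\mu_3$ be the roots of $P(\mu)=-\lambda$, and let $\varphi_j,\psi_j$ be the corresponding solutions. Eq. \eqref{eig} has no $V''$ term, so Wronskians are constant and
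\begin{equation}
\Wr(\varphi_1,\varphi_2,\varphi_3)=\Wr(\psi_1,\psi_2,\psi_3)=\prod_{i<j}(\mu_j-\mu_i). \label{wr}
\end{equation}
We identify solutions with their Cauchy data at $x=0$. Let $\ell_j^+$ and $\ell_j^-$ be the coordinate functionals of the bases $\varphi_j$ and $\psi_j$. A tilde denotes the same objects with $\lambda$ replaced by $-2\lambda$.

Let $\Sigma$ be the Riemann surface whose points consist of $\lambda$ and an ordering of each of the two triples of roots, with the branch points removed. The first triple branches at $\pm2/\sqrt{27}$ and the second at $\pm1/\sqrt{27}$. Loops around either pair generate all permutations of its own triple and fix the other triple. Thus $\Sigma$ is connected.

On $\Sigma$ we define two solutions by cross products, and a function $\mathcal G$:
\[
V=\ell_2^+\times\ell_3^-,\qquad \tilde V=\tilde\ell_2^+\times\tilde\ell_3^-,\qquad \mathcal G=\int_{\mathbb R}f''(Q)V^2\tilde V\,dx .
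\]
On $|x|>x_0$ the integral is taken term by term, with $\int_{x_0}^\infty e^{sx}dx:=-e^{sx_0}/s$ and likewise at $-\infty$. The exponents at $\pm\infty$ have the form
\begin{equation}
s=\mu_i+\mu_l+\tilde\mu_m\mp j,\qquad j\ge0. \label{expo}
\end{equation}
None of them is constant. Indeed, as $\lambda\to\infty$, the ratio $|\mu_i+\mu_l|/|\lambda|^{1/3}$ tends to $1$ or $2$, while $|\tilde\mu_m|/|\lambda|^{1/3}\to2^{1/3}$. So $\mathcal G$ is meromorphic on $\Sigma$.

Take $\lambda=i\omega$, with $\mu_1=ik_1$ and $\re\mu_2>0>\re\mu_3$, and order the second triple in the same way. Then $V$ and $\tilde V$ are bounded, so they are multiples of $V_1$ and $\overline{V_2}$. Outside a discrete set of frequencies, $\Gamma(\omega)=0$ therefore implies $\mathcal G=0$. If the zeros of $\Gamma$ accumulate in $(0,\infty)$, then $\mathcal G\equiv0$ on all of $\Sigma$.

\subsection*{The pole}

Fix an integer $N\ge2$ and assume that
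\begin{equation}
\text{no real eigenvalue is greater than }N^3-N. \label{H}
\end{equation}
Then $D>0$ on $(N^3-N,\infty)$, since $D$ is real there, has no zero and tends to $1$.

Let $\mu_*>N$ be the solution of $6\mu_*(\mu_*-N)^2=N^3-N$. This equation says that $2P(\mu_*)+P(N-2\mu_*)=0$. At $\lambda_*=-P(\mu_*)<-(N^3-N)$, we can therefore label the roots as
\[
\mu_1=\mu_*,\quad \mu_{2,3}=-\tfrac12\mu_1\pm i\tau,\qquad
\tilde\mu_1=N-2\mu_*,\quad \tilde\mu_{2,3}=-\tfrac12\tilde\mu_1\pm i\tilde\tau,
\]
with $\tau^2=\frac34\mu_1^2-1$ and $\tilde\tau^2=\frac34\tilde\mu_1^2-1$. From $\mu_*<|\tilde\mu_1|\le2\mu_*-2$ we get
\begin{equation}
0<\tau<\tilde\tau<2\tau. \label{tau}
\end{equation}
No two roots in a triple differ by an integer, so all the bases are holomorphic near $\lambda_*$.

We claim that $\ell_1^+(V)\ne0$ at $\lambda_*$. This is equivalent to $\ell_3^-(\varphi_3)\ne0$. If it fails, then $\varphi_3=\zeta'\psi_1+\zeta\psi_2$, and by conjugation $\varphi_2=\overline{\zeta'}\psi_1+\bar\zeta\psi_3$. We compute $\Wr(\psi_1,\varphi_2,\varphi_3)$ in both bases and use eq. \eqref{wr}. This gives
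\[
-|\zeta|^2=\ell_1^+(\psi_1)=D(|\lambda_*|)>0,
\]
where the second equality comes from the reflection $x\mapsto-x$. The claim follows.

Similarly, $\tilde\ell_3^-(\tilde\varphi_3)$ and $\tilde\ell_1^-(\tilde\varphi_3)$ cannot both vanish. Otherwise $\tilde\varphi_3=\zeta\tilde\psi_2$ and $\tilde\varphi_2=\bar\zeta\tilde\psi_3$, and eq. \eqref{wr} gives
\[
1=-|\zeta|^2\,\tilde\ell_1^-(\tilde\varphi_1)=-|\zeta|^2D(2|\lambda_*|)\le0 .
\]
So one of the solutions $\tilde\ell_2^+\times\tilde\ell_3^-$ and $\tilde\ell_2^+\times\tilde\ell_1^-$ has a nonzero $\tilde\varphi_1$ component. Each of them is $\tilde V$ on a sheet of $\Sigma$. We work on that sheet, keeping the labels above.

On this sheet $V$ contains only $\varphi_1,\varphi_3$ at $+\infty$, and only $\psi_1,\psi_2$ at $-\infty$. By eq. \eqref{tau}, an exponent \eqref{expo} that occurs is real at $\lambda_*$ only if $i=l=m=1$. It then equals $N\mp j$. Exactly one term of $\mathcal G$ can therefore be singular at $\lambda_*$, namely the term $j=N$ at $+\infty$. Its numerator at $\lambda_*$ is
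\[
-\ell_1^+(V)^2\,\tilde\ell_1^+(\tilde V)\,B_N,
\]
where $B_N$ is the coefficient of $e^{-Nx}$ in
\[
f''(Q)\Big(\sum_jr_j(\mu_*)e^{-jx}\Big)^2\sum_jr_j(N-2\mu_*)e^{-jx}.
\]
We conclude that
\begin{equation}
\text{condition \eqref{H} and }\mathcal G\equiv0\quad\Longrightarrow\quad B_N=0. \label{imp}
\end{equation}

\subsection*{The coefficient $B_N$}

By the equation for $Q$, the ratio $b_j/b_1^j$ is a polynomial in $f_2,\dots,f_j$. By eq. \eqref{rec}, $q_j/b_1^j$ and $r_j/b_1^j$ are polynomials in $f_2,\dots,f_{j+1}$. Hence
\[
B_N=b_1^N\big[(N+2)(N+1)f_{N+2}+R_N(f_2,\dots,f_{N+1})\big]
\]
with a polynomial $R_N$ that depends only on $N$.

To evaluate $R_N$ on cubic nonlinearities we need a bound on real eigenvalues. A real eigenfunction satisfies $\lambda\int V^2=-\frac12\int q'V^2$, so $\lambda\le\frac12\max|q'|$. For $f=u^p$ we have $q=\frac12p(p+1)\operatorname{sech}^2((p-1)x/2)$, and thus
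\begin{equation}
\lambda\le\frac{p(p^2-1)}{6\sqrt3}. \label{ev}
\end{equation}
For $p=2$ this is less than $1$. So \eqref{H} holds for every $N\ge2$ when $f=f_2u^2+f_3u^3$ with $(f_2,f_3)$ near $(1,0)$. For these $f$ we have shown that $\Gamma=0$, so \eqref{imp} gives $B_N=0$. The polynomial $R_N(f_2,f_3,0,\dots,0)$ thus vanishes on an open set, and hence identically.

Finally, suppose that $f$ is not a polynomial of degree at most three. Let $p$ be the least integer $p\ge4$ with $f_p\ne0$, and take $N=p-2$. Then
\[
B_N=p(p-1)f_p\,b_1^{p-2}\ne0 .
\]
Under \eqref{H} it follows that $\mathcal G\not\equiv0$, so the zeros of $\Gamma$ cannot accumulate. For $f=u^p$, condition \eqref{H} follows from eq. \eqref{ev}, because $p(p+1)\le6\sqrt3\,(p-2)(p-3)$ for all $p\ge4$. Restoring $c$, we obtain the classification.

\begin{theorem}\label{rigid}
Let $f$ be real analytic and let $Q$ be a solitary wave of speed $c$.
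\begin{enumerate}
\item[(i)] If $f$ is a polynomial of degree at most three, then $\Gamma(\omega)=0$ for every admissible $\omega$.
\item[(ii)] Otherwise, let $p$ be the least integer $p\ge4$ with $f^{(p)}(0)\ne0$. Assume that no real eigenvalue exceeds $(p-1)(p-2)(p-3)c^{3/2}$. Then all $\omega$ outside a set with no accumulation point in $(0,\infty)$ are admissible and satisfy $\Gamma(\omega)\ne0$, so Corollary \ref{cor} applies to them.
\end{enumerate}
The assumption in (ii) holds for every spectrally stable solitary wave. It also holds for every solitary wave of $f=u^p$ with integer $p\ge4$.
\end{theorem}

\section{Summary and discussions}

The KdV solution of \cite{Wang} is both a nanopteron and an elastic soliton-cnoidal interaction. For a general nonlinearity these two properties separate. First, exact nanopterons surround every solitary wave, at every admissible frequency. Second, both of their tails deviate from a cnoidal wave by at least $|\Gamma||u_1|^2$ to leading order, and this amount is attained. Third, for analytic $f$, the identity $\Gamma\equiv0$ for a single stable solitary wave characterizes the KdV, modified KdV and Gardner equations.

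The results concern small tails, and Corollary \ref{cor} concerns cnoidal waves with the same fundamental period as the nanopteron. We have not shown that the exceptional set of frequencies in Theorem \ref{rigid} is empty, or that the eigenvalue assumption can be dropped for strongly unstable solitary waves. The stability of the nanopterons of Theorem \ref{exist} is also left open.

\end{document}
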